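\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\Win}{W_2^{\mathrm{in}}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\logit}{\operatorname{logit}}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\FS}{\mathrm{FS}}

\title[The Wasserstein space of hypersurfaces]{Curvature and diameter of the Wasserstein space of algebraic hypersurfaces}
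\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How curved is the space of projective hypersurfaces when distances are measured by optimal transport, and how far apart can two hypersurfaces be? Antonini, Cavalletti and Lerario showed that the hypersurfaces of degree $d$ in $\CP^n$ form a complete geodesic space for the inner Wasserstein distance, K\"ahler off the discriminant. Yang showed that it is compact.

We prove that this space, discriminant included, is a non--collapsed $\RCD$ space with Ricci curvature at least $2n(n+1)d$, and that this constant is optimal for every $n$ and $d$. Its diameter is exactly $\pi/(2\sqrt n)$, whatever the degree, and is attained only by pairs of orthogonal hyperplanes of multiplicity $d$. A lower curvature bound in the sense of Alexandrov holds if and only if $n=1$ or $d=1$.

The diameter is computed from a sharp, dimension--free inequality for the distribution of a ratio of two polynomials, which we derive from a localization lemma for the Fubini--Study measure.
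\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

How curved is the space of hypersurfaces of a given degree, when distances in it are measured by optimal transport? And how much can it cost to deform one hypersurface into another? We answer both questions, with optimal constants in every dimension and degree, for the distance introduced by P.~Antonini, F.~Cavalletti and A.~Lerario in \cite{ACL}.

We give $\CP^n$ the Fubini--Study metric of the quotient of the unit sphere, so that the diameter is $\pi/2$ and lines have area $\pi$. Let $H_{n,d}$ be the space of complex homogeneous polynomials of degree $d$ in $z_0,\dots,z_n$, and set
\[
P_{n,d}:=\mathrm P(H_{n,d})\simeq\CP^N,\qquad N=\binom{n+d}{d}-1 .
\]
We write $\Delta_{n,d}\subset P_{n,d}$ for the discriminant and $U_{n,d}$ for its complement. A point $p\in P_{n,d}$ determines a probability measure $\mu(p)$ on $\CP^n$: the normalized volume of its zero set $Z(p)$, with components counted with multiplicity. The \emph{inner Wasserstein distance} is defined by
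\[
\Win(p_0,p_1)^2:=\inf\int_0^1|\dot\mu_t|^2\,\dd t .
\]
The infimum is over the curves $p_t$ in $P_{n,d}$ from $p_0$ to $p_1$ for which $\mu_t=\mu(p_t)$ is absolutely continuous in the $2$--Wasserstein space of $\CP^n$, and $|\dot\mu_t|$ is the metric speed.

The main theorem of \cite{ACL} says that $(P_{n,d},\Win)$ is a complete geodesic space, and that on $U_{n,d}$ its length structure comes from a K\"ahler metric $g$. Compactness was left open there. It was recently proved by J.~Yang \cite{Yang}, who also identified $(P_{n,d},\Win)$ with the completion of $(U_{n,d},g)$ and found the optimal H\"older exponent $1/d$ in the comparison with the Fubini--Study distance. These results describe the topology and the H\"older class of the distance. Here we study its geometry.

\subsection{Points and hyperplanes}\label{sec:warmup}
Two cases can be worked out by hand. For $n=1$ the space is the quotient by permutations of $(\CP^1)^d$, with the product metric divided by $d$. It is nonnegatively curved in the sense of Alexandrov, its Ricci curvature is $4d$, and its diameter is $\pi/2$. For $d=1$ it is the dual projective space with the metric $g_{\FS}/n$. The sectional curvature is positive, the Ricci curvature is $2n(n+1)$, and the diameter is $\pi/(2\sqrt n)$.

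For $n,d\ge2$ the metric is given by integrals over a moving hypersurface, and these can blow up at the discriminant. We will see that the Ricci bound and the diameter of the two examples extend to all $n$ and $d$, while the sectional curvature bound extends to no other case.

\subsection{The curvature of the space of hypersurfaces}
The condition $\RCD(K,m)$ is the synthetic form of ``Riemannian, with Ricci curvature at least $K$ and dimension at most $m$'' \cite{AGS,EKS}. The space is called non--collapsed if its measure is the Hausdorff measure $\mathcal H^m$.

\begin{theorem}[The optimal Ricci bound]\label{thm:main}
For all $n,d\ge1$, the space $(P_{n,d},\Win,\mathcal H^{2N})$ is an $\RCD(K,2N)$ space with
\[
K=2n(n+1)d .
\]
For no pair $(n,d)$ can $K$ be increased: it is the infimum of the Ricci curvature of $g$ on $U_{n,d}$. Moreover $g$ has nonnegative bisectional curvature, and holomorphic sectional curvature at least $2(n+1)$.
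\end{theorem}

The comparison geometry and the functional inequalities of $\RCD$ spaces are thus available for hypersurfaces. We record two consequences. The first extends to all $n$, for almost all pairs, the fact \cite{ACL} that for $n=1$ geodesics between regular points miss the discriminant.

\begin{corollary}[Generic geodesics and concentration]\label{cor:main}
Let $\mathfrak m$ be the measure $\mathcal H^{2N}$ normalized to mass one.
\begin{enumerate}
\item For $\mathfrak m\otimes\mathfrak m$--almost every pair of hypersurfaces, the optimal deformation is unique and passes only through regular hypersurfaces.
\item If $F:P_{n,d}\to\R$ is $1$--Lipschitz for $\Win$, then for every $r>0$
\[
\mathfrak m\big(|F-\textstyle\int F\,\dd\mathfrak m|\ge r\big)\le2e^{-n(n+1)dr^2}.
\]
\end{enumerate}
\end{corollary}

The ambient Wasserstein space of $\CP^n$ is nonnegatively curved in the sense of Alexandrov \cite{Sturm}. In view of Section \ref{sec:warmup} one could hope for the same on $P_{n,d}$. This fails, even with a negative bound.

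\begin{theorem}[No sectional curvature bound]\label{thm:alex}
The space $(P_{n,d},\Win)$ has curvature bounded below in the sense of Alexandrov if and only if $n=1$ or $d=1$.
\end{theorem}

\subsection{The diameter}
The Bonnet--Myers theorem and Theorem \ref{thm:main} bound the diameter by $\pi\sqrt{(2N-1)/K}$, which grows like $d^{(n-1)/2}$. In fact the degree plays no role.

\begin{theorem}[The diameter and the farthest pairs]\label{thm:diam}
For all $n,d\ge1$ and all $p_0,p_1\in P_{n,d}$,
\[
\Win(p_0,p_1)\le\frac{\pi}{2\sqrt n}.
\]
Equality holds if and only if $p_0=\ell_0^d$ and $p_1=\ell_1^d$ for two orthogonal linear forms $\ell_0,\ell_1$.
\end{theorem}

To prove this we move inside the pencil spanned by $p_0$ and $p_1$. The cost is then governed by the distribution of $|p_0/p_1|$ under the normalized volume $\nu$ of $\CP^n$, for which we obtain a sharp inequality. We write $\logit a:=\log\frac a{1-a}$.

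\begin{theorem}[The ratio of two polynomials]\label{thm:ratio}
Let $p_0,p_1\in H_{n,d}$ be linearly independent, and set $A(s):=\nu(|p_0|<e^s|p_1|)$. Then
\[
s\longmapsto\logit A(s)-\frac{2s}{d}
\]
is nondecreasing on $\R$. It is constant for $p_0=z_0^d$, $p_1=z_1^d$.
\end{theorem}

For $n=1$ this follows from the isoperimetric inequality on the sphere. The general case is reduced to $n=1$ by a localization lemma whose needles are projective lines with round measures (Lemma \ref{lem:loc}).

\subsection{Related work}
The metric $g$ is an instance of the Weil--Petersson metric on Douady spaces, studied in \cite{BS,AS}. Its potential is a Chow norm; see \cite{PS,Yang}. The transport point of view has been extended to spaces of cycles in \cite{Yang} and by F.~Cavalletti, L.~Cecchi and A.~Lerario \cite{CCL}. To our knowledge Theorems \ref{thm:main}, \ref{thm:alex} and \ref{thm:diam} are new whenever $n,d\ge2$.

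The sign of the curvature comes from B.~Berndtsson's formula for direct images \cite{Be}. The sharp constant comes from a degeneration argument modelled on that of Berndtsson and L.~Lempert \cite{BL}. The passage from a Ricci bound on a Zariski open set to an $\RCD$ bound is by now well understood; see G.~Sz\'ekelyhidi \cite{Sz} and, for general results, B.~Guo, J.~Song and J.~Sturm \cite{GSS}. We give the short argument that suffices on a projective space, ending with a cutoff argument of S.~Honda \cite{Honda}.

Lemma \ref{lem:loc} is a projective analogue of the lemma of L.~Lov\'asz and M.~Simonovits \cite{LS}. Its proof is in the spirit of the extremal argument of \cite{FG} and of B.~Klartag's localization for complex Gaussian measures \cite{Kl}. Localization was used for dimension--free bounds on polynomials in \cite{NSV}. The combination of isoperimetry and the coarea formula in dimension one is classical; see for instance \cite{Ku}.

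\subsection{Structure of the paper}
Section \ref{sec:prelim} recalls the K\"ahler structure and derives the formulas we need. Section \ref{sec:curv} proves the curvature bounds on $U_{n,d}$ and the optimality of $K$. Section \ref{sec:rcd} carries the Ricci bound across the discriminant, proving Theorem \ref{thm:main} and Corollary \ref{cor:main}. Theorems \ref{thm:ratio}, \ref{thm:diam} and \ref{thm:alex} are proved in Sections \ref{sec:loc}, \ref{sec:diam} and \ref{sec:alex} respectively. These last three sections use only Section \ref{sec:prelim}.

\section{The Wasserstein--K\"ahler structure}\label{sec:prelim}

We abbreviate $P=P_{n,d}$ and $U=U_{n,d}$. For $q\in H_{n,d}$ we regard $|q|$ as a function on $\CP^n$ by evaluating it on unit vectors. Constants $c,C>0$ may change from line to line.

\subsection{Known results}
For $p\in U$ and $q\in H_{n,d}$, let $u_q$ be the normal velocity of $Z(p+\tau q)$ at $\tau=0$. It is a holomorphic section of the normal bundle $\mathcal N$ of $Z(p)$, and $|u_q|=|q|/\|\nabla^{\C}p\|$ on the unit sphere. Since $H^1(\CP^n,\mathcal O)=0$, the map $q\mapsto u_q$ identifies $T_pP=H_{n,d}/\C p$ with $H^0(Z(p),\mathcal N)$. Set
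\[
\h_p(q,q'):=\int\langle u_q,u_{q'}\rangle\,\dd\mu(p),\qquad g:=\mathrm{Re}\,\h .
\]
This is the Hermitian structure of \cite{ACL} divided by the volume $d\cdot\vol(\CP^{n-1})$ of a hypersurface. We will use the following results.

\begin{theorem}\label{thm:known}
\begin{enumerate}
\item[(i)] \cite{ACL} The map $\mu$ is weakly continuous on $P$, and $g$ is a K\"ahler metric on $U$. Along a $\mathcal C^1$ curve $p_t$ in $U$, the field $u_{\dot p_t}$ solves the continuity equation for $\mu_t=\mu(p_t)$, and $|\dot\mu_t|^2=\h_{p_t}(\dot p_t,\dot p_t)$.
\item[(ii)] \cite{Yang} The distance $\Win$ induces the usual topology on $P$, and its restriction to $U$ is the Riemannian distance $\sfd_g$ of $g$.
\end{enumerate}
\end{theorem}

We will also use the following observation several times.
\begin{itemize}
\item[$(*)$] The measure $|u|^2\vol_Z$ is obtained by contracting the volume form of $\CP^n$ with $u$ and $iu$ and restricting to $Z$. The result does not change if a field tangent to $Z$ is added to $u$.
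\end{itemize}

\subsection{Pencils and the potential}

\begin{lemma}\label{lem:pencil}
Let $p_0\in U$, let $p_1\in H_{n,d}$ be independent of $p_0$, and set $f=p_0/p_1$. Then $f_*\nu$ has the density
\[
\tau\longmapsto\frac{nd}{\pi}\,\h_{p_0-\tau p_1}(p_1,p_1)
\]
with respect to the Lebesgue measure on $\C$.
\end{lemma}

\begin{proof}
Only finitely many members of the pencil are singular. Along a regular member $\{f=\tau\}$ the real Jacobian of $f$ is $|u_{p_1}|^{-2}$. The claim follows from the coarea formula and from $\vol(\CP^n)/\vol(\CP^{n-1})=\pi/n$.
\end{proof}

Write $z=(w,x)\in\C\times\C^n$, and let $e_0=(1,0)$. Let $\varsigma$ be the uniform probability on $\{\|x\|=1\}$. Then $\nu$ is the image of the product measure
\begin{equation}\label{eq:product}
\frac n\pi\,(1+|w|^2)^{-n-1}\,\dd w\;\varsigma(\dd x),
\end{equation}
where $\dd w$ is the Lebesgue measure. If $p(e_0)=1$, then $p(w,x)=\prod_{j=1}^d(w-w_j(x))$. After scaling $p$ and making a unitary change of variables we can arrange that $p(e_0)=1=\max|p|$. We then say that the coordinates are \emph{adapted} to $p$. In this case the coefficients of $p$, and hence the roots $w_j(x)$ for $\|x\|=1$, are bounded in terms of $n$ and $d$.

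Let $\omega$ be the K\"ahler form of $g$. Fix a Hermitian norm on $H_{n,d}$ and define
\[
\Phi(p):=\int\log|p|^2\,\dd\nu,\qquad\theta:=\frac{i}{2nd}\,\ddb\log\|p\|^2 .
\]
Thus $\theta$ is a multiple of a Fubini--Study form on $P$.

\begin{lemma}\label{lem:potential}
The function $\Phi$ is continuous and plurisubharmonic on $H_{n,d}\setminus\{0\}$. On $U$ we have
\[
\omega=\frac{i}{2nd}\,\ddb\Phi\qquad\text{and}\qquad\omega\ge c\,\theta .
\]
\end{lemma}

\begin{proof}
Plurisubharmonicity is clear. On the chart $p(e_0)=1$, up to a constant, $\Phi(p)=\int\sum_j\phi(w_j(x))\,\varsigma(\dd x)$, where $\phi$ is the logarithmic potential of the first factor in \eqref{eq:product}. Hence $\Phi$ is continuous. On a pencil,
\[
\Phi(p_0-\tau p_1)=\Phi(p_1)+\int\log|\tau-\tau'|^2\,f_*\nu(\dd\tau'),
\]
so the formula for $\omega$ follows from Lemma \ref{lem:pencil}.

For the lower bound, take coordinates adapted to $p\in U$ and represent a tangent vector by $q$ with $q(e_0)=0$. By $(*)$ we may replace $u_q$ by the velocities $\dot w_j$ of the roots. Then \eqref{eq:product} gives
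\[
\h_p(q,q)=\frac1d\int\sum_j\frac{|\dot w_j|^2}{(1+|w_j|^2)^{n+1}}\,\varsigma(\dd x).
\]
Since $q=-\sum_j\dot w_j\prod_{k\ne j}(w-w_k)$ and the roots are bounded, $\|q\|^2\le C\,\h_p(q,q)$.
\end{proof}

For $d=1$ the function $\Phi$ is, up to a constant, the logarithm of the squared Euclidean norm. This gives the formula $g=g_{\FS}/n$ of Section \ref{sec:warmup}.

\subsection{Cones}
For $1\le m<n$, we regard $P_{m,d}$ as the set of $p\in P_{n,d}$ that depend only on $z_0,\dots,z_m$. In the next lemma $W_m$ and $W_n$ denote the distances $\Win$ of the two spaces.

\begin{lemma}\label{lem:cones}
For $p_0,p_1\in P_{m,d}$ we have $W_n(p_0,p_1)=\sqrt{m/n}\;W_m(p_0,p_1)$.
\end{lemma}

\begin{proof}
The measure $\mu(p)$ is the normalized image of the volume of the affine cone $\{p=0\}$, weighted by $e^{-\|z\|^2}$. For $p\in P_{m,d}$ this cone is the product of a cone of dimension $m$ with $\C^{n-m}$. So the measure of $p$ on $\CP^n$ is the law of $[\varrho\zeta:\sqrt{1-\varrho^2}\,\zeta']$, where $\zeta,\zeta',\varrho$ are independent and
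\begin{itemize}
\item $\zeta$ is a unit vector such that $[\zeta]$ is distributed as the measure of $p$ on $\CP^m$;
\item $\zeta'$ is uniform on the unit sphere of $\C^{n-m}$;
\item $\varrho^2$ has the law $\mathrm{Beta}(m,n-m)$, whose mean is $m/n$.
\end{itemize}
Given a coupling of two such measures on $\CP^m$, choose representatives $\zeta,\tilde\zeta$ with $\langle\zeta,\tilde\zeta\rangle\ge0$, and use the same $\zeta'$ and $\varrho$ for both. A pair at distance $\delta$ is sent to a pair at distance at most $2\arcsin(\varrho\sin\frac\delta2)\le\varrho\delta$. Hence Wasserstein distances, and with them metric speeds, are multiplied by at most $\sqrt{m/n}$. This proves one inequality.

For the other, consider the random linear map
\[
T:\C^{m+1}\to\C^{n+1},\qquad T\zeta:=(\zeta,\Gamma\zeta/R).
\]
Here $\Gamma$ is a standard complex Gaussian matrix, and $R$ is the norm of an independent standard Gaussian vector of $\C^{m+1}$. If $\zeta$ is uniform on the sphere, then $(R\zeta,\Gamma\zeta)$ is a standard Gaussian vector. Thus $\nu=\E\,T_*\nu_m$, where $\nu_m$ is the normalized volume of $\CP^m$.

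Let $p\in U_{n,d}$ and let $q$ be independent of $p$. By Bertini's theorem $p\circ T\in U_{m,d}$ almost surely. By Lemma \ref{lem:pencil}, for almost every $\tau$,
\[
n\,\h_{p-\tau q}(q,q)=m\,\E\,\h_{(p-\tau q)\circ T}(q\circ T,q\circ T).
\]
Letting $\tau\to0$, Fatou's lemma gives $n\,\h_p(q,q)\ge m\,\E\,\h_{p\circ T}(q\circ T,q\circ T)$.

Let $p_t$ be a piecewise linear path in $U_{n,d}$. For each $t$, the condition $p_t\circ T\notin U_{m,d}$ has real codimension at least two, so almost surely the whole path $p_t\circ T$ lies in $U_{m,d}$. Integrating in $t$ and using Theorem \ref{thm:known}, we get
\[
n\,W_n(p,p')^2\ge m\,\E\,W_m(p\circ T,p'\circ T)^2\qquad\text{for }p,p'\in U_{n,d}.
\]
Now let $p\to p_0$ and $p'\to p_1$. Since $p_i\circ T=p_i$, continuity of the distances and Fatou's lemma conclude the proof.
\end{proof}

\section{The curvature of the regular locus}\label{sec:curv}

Let $R$ be the curvature tensor of $\h$. For a local potential $\Psi$ with $\h_{i\bar j}=\Psi_{i\bar j}$,
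\begin{equation}\label{eq:R}
R_{i\bar jk\bar l}=-\Psi_{i\bar jk\bar l}+\sum_{a,b}\h^{\bar ba}\,\Psi_{ik\bar b}\,\Psi_{a\bar j\bar l}.
\end{equation}
With this convention the Riemannian Ricci curvature is $\Ric(v,v)=2\sum_jR(v,\bar v,u_j,\bar u_j)$, for an $\h$--orthonormal basis $u_1,\dots,u_N$. The holomorphic sectional curvature of a unit vector $v$ is $2R(v,\bar v,v,\bar v)$.

\subsection{The tangent bundle as a direct image}
We recall \cite[Theorem 1.2]{Be}. Let $\mathcal X$ be a K\"ahler manifold with a proper holomorphic submersion onto a disc. Let $L\to\mathcal X$ be a line bundle with a semipositive metric $e^{-\phi}$ that is positive on the fibres. Then the curvature $\Theta$ of the $L^2$ metric on the bundle with fibres $H^0(X_t,K_{X_t}\otimes L)$ satisfies
\[
\langle\Theta u,u\rangle\ge\int_{X_t}c(\phi)\,|u|^2e^{-\phi}.
\]
Here $c(\phi)$ is the minimum of the complex Hessian of $\phi$ over all lifts of $\partial_t$.

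\begin{proposition}\label{prop:bisec}
For $p\in U$ and $u,v\in H^0(Z(p),\mathcal N)$,
\[
R(v,\bar v,u,\bar u)\ge(n+1)\int|u|^2|v|^2\,\dd\mu(p).
\]
\end{proposition}

\begin{proof}
For $n=1$ equality holds, since $g$ is locally a product of spheres. Let $n\ge2$. Let $V\subset U\times\CP^n$ be the family of regular hypersurfaces, and let $L$ be the pull--back to $V$ of $K_{\CP^n}^{-1}$, with the metric given by the Fubini--Study volume form. By adjunction $\mathcal N=K_{Z(p)}\otimes L$, so the holomorphic bundle $TU$ is the direct image of $K_{V/U}\otimes L$. By $(*)$, the metric $\h$ is a constant multiple of the $L^2$ metric.

Apply Berndtsson's formula over a disc tangent to $v$. The complex Hessian of $\phi$ is the pull--back of $(n+1)$ times the Fubini--Study Hermitian metric. The lifts of $v$ project to vectors of $\CP^n$ whose normal component is the value of the section $v$. Hence $c(\phi)=(n+1)|v|^2$.
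\end{proof}

So the bisectional curvature is nonnegative. By the Cauchy--Schwarz inequality, the holomorphic sectional curvature is at least $2(n+1)$. Taking the trace in $u$ gives
\begin{equation}\label{eq:ricB}
\Ric(v,v)\ge2(n+1)\int|v|^2B_p\,\dd\mu(p),
\end{equation}
where $B_p$ is the Bergman function
\[
B_p(z):=\sum_{j=1}^N|u_j(z)|^2=\max_{\h_p(u,u)=1}|u(z)|^2,\qquad z\in Z(p).
\]
Note that $\int B_p\,\dd\mu(p)=N$.

\subsection{The minimum of the Bergman function}
Let $\rho:=|z_0|^2/\|z\|^2$ and $p_\infty:=z_0^{d-1}z_1$. The mean of $\rho$ over the hyperplane $\{z_1=0\}$ is $1/n$, and so
\begin{equation}\label{eq:rho}
\int\rho\,\dd\mu(p_\infty)=\frac1{nd}.
\end{equation}

\begin{lemma}\label{lem:upper}
Let $p_k\in U$ converge to $p_\infty$, and let $\zeta_k\in Z(p_k)$ converge to a point $\zeta$ with $\rho(\zeta)>0$. Then $\limsup_kB_{p_k}(\zeta_k)\le nd$.
\end{lemma}

\begin{proof}
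On compact subsets of $\{z_0\neq0\}$, the hypersurfaces $Z(p_k)$ converge smoothly and with multiplicity one to the hyperplane $Z(z_1)$. Take sections of norm one that realize $B_{p_k}(\zeta_k)$. By Montel's theorem, any subsequence has a further subsequence converging locally uniformly to a holomorphic normal section $u$ of $Z(z_1)\setminus\{z_0=0\}$. It satisfies $\frac1d\int|u|^2\dd\mu(z_1)\le1$.

Being square integrable, $u$ extends to a section of $\mathcal O(1)$ on $Z(z_1)\simeq\CP^{n-1}$. For such a section $\max|u|^2=n\int|u|^2\dd\mu(z_1)\le nd$.
\end{proof}

\begin{proposition}\label{prop:bergman}
For every $p\in U$ we have $B_p\ge nd$ on $Z(p)$.
\end{proposition}

\begin{proof}
We may assume that the point under consideration is $[e_0]$ and that $\nabla^{\C}p(e_0)=(0,1,0,\dots,0)$. For $\tau\in\C^*$ set
\[
p_\tau(z):=\tau^{-1}p(z_0,\tau z_1,\dots,\tau z_n)=p_\infty+O(\tau).
\]
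All the $p_\tau$ are regular, vanish at $e_0$, and have the same gradient there. Therefore $q\mapsto q(e_0)$ is a holomorphic section of $T^*U$ along the curve $\tau\mapsto p_\tau$, and its squared norm is $b(\tau):=B_{p_\tau}([e_0])$.

By Proposition \ref{prop:bisec} the bundle $T^*U$ is Griffiths seminegative, so $\log b$ is subharmonic on $\C^*$. It is radial, by unitary invariance. It is bounded above near $0$, by Lemma \ref{lem:upper}. Hence $b$ is a nondecreasing function of $|\tau|$.

Now test with $q=z_0\,\partial p_\tau/\partial z_1$. We have $q(e_0)=1$ and $|u_q|^2\le\rho$. So for $0<|\tau|\le1$
\[
B_p([e_0])=b(1)\ge b(\tau)\ge\Big(\int\rho\,\dd\mu(p_\tau)\Big)^{-1}.
\]
As $\tau\to0$, the right--hand side tends to $nd$ by \eqref{eq:rho}.
\end{proof}

\subsection{The optimal Ricci bound on the regular locus}

\begin{theorem}\label{thm:ricU}
The infimum of the Ricci curvature of $g$ over unit vectors is $2n(n+1)d$.
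\end{theorem}

\begin{proof}
The lower bound follows from \eqref{eq:ricB} and Proposition \ref{prop:bergman}. Conversely, suppose that $\Ric\ge K'g$ on $U$. We first show that
\begin{equation}\label{eq:moment}
(n+1)\int\rho\,B_p\,\dd\mu(p)\ge\frac{K'}2\int\rho\,\dd\mu(p)\qquad\text{if $p\in U$ and $p(e_0)\ne0$.}
\end{equation}
Move $Z(p)$ by the maps $D_\tau=\mathrm{diag}(\tau,1,\dots,1)$. Put $s=\log|\tau|^2$, and let $p_s$ be an equation of $D_{|\tau|}Z(p)$. An orthonormal basis $u_1,\dots,u_N$ of $T_pU$ is carried by $D_\tau$ to a holomorphic frame of $TU$ along the orbit. By $(*)$, its Gram matrix is
\[
G_{jk}(s)=\int\langle u_j,u_k\rangle\,\frac{e^s}{(1+(e^s-1)\rho)^{n+1}}\,\dd\mu(p),
\]
the weight being the Jacobian of $D_\tau$. Differentiating at $s=0$, and then using the group law, we find for every $s$
\[
-\frac{\dd}{\dd s}\log\det G=(n+1)\int\rho\,B_{p_s}\,\dd\mu(p_s)-N .
\]
Let $v$ be the tangent vector $\tau\partial_\tau$ of the orbit. Then $\Ric(v,v)=-2\frac{\dd^2}{\dd s^2}\log\det G$.

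The generator of the action on $\CP^n$ is $\frac12\nabla\rho$, and $v$ is its normal part. The normal velocity with respect to $s$ is $v/2$. So the continuity equation gives $\frac{\dd}{\dd s}\int\rho\,\dd\mu(p_s)=\h(v,v)$.

Thus $\Ric\ge K'g$ implies that the difference of the two sides of \eqref{eq:moment}, evaluated at $p_s$, is nondecreasing in $s$. Since $[e_0]\notin Z(p)$, the maximum of $\rho$ on $Z(p_s)$ tends to $0$ as $s\to-\infty$. Hence the difference tends to $0$, and \eqref{eq:moment} follows.

Apply \eqref{eq:moment} to a sequence $p_k\to p_\infty$. The region $\{\rho\le\varepsilon\}$ contributes at most $\varepsilon N$ to $\int\rho B_{p_k}\dd\mu(p_k)$. On the rest of $Z(p_k)$ we have $B_{p_k}\le nd+o(1)$ uniformly, by Lemma \ref{lem:upper}. By \eqref{eq:rho}, in the limit $n+1\ge K'/(2nd)$.
\end{proof}

\section{The Ricci bound across the discriminant}\label{sec:rcd}

For $d=1$ the discriminant is empty, so in this section $d\ge2$.

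\subsection{Cutoffs and smooth approximations}
By Lemma \ref{lem:potential}, $\omega=\theta+i\ddb\varphi$ for a continuous $\theta$--plurisubharmonic function $\varphi$ on $P$. The Monge--Amp\`ere measure of a bounded potential does not charge $\Delta_{n,d}$, so $\int_U\omega^N=\int_P\theta^N$.

\begin{lemma}\label{lem:cutoff}
There are $\eta_j\in\mathcal C_c^\infty(U)$, with values in $[0,1]$ and equal to $1$ on any given compact subset of $U$ for large $j$, such that $\int_U|\nabla\eta_j|^2\dd\vol_g\to0$.
\end{lemma}

\begin{proof}
Let $\kappa$ be the logarithm of the Fubini--Study norm of an equation of $\Delta_{n,d}$, so that $i\ddb\kappa=-C\theta$ on $U$. Take a smooth $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. Set $\eta_j=\chi(\kappa/j)$ and $\Xi(x)=\int_{-\infty}^x(\chi')^2$. The function $\Xi(\kappa/j)$ has compact support in $U$, so by Stokes' theorem
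\[
\int_Ui\partial\eta_j\wedge\bar\partial\eta_j\wedge\omega^{N-1}=\frac Cj\int_U\Xi(\kappa/j)\,\theta\wedge\omega^{N-1}.
\]
This is $O(1/j)$, because $\theta\le C\omega$ and $U$ has finite volume.
\end{proof}

\begin{lemma}\label{lem:approx}
There are smooth K\"ahler forms $\omega_k$ on $P$, cohomologous to $\theta$, with nonnegative Ricci curvature, such that $\omega_k\ge c\,\theta$ and $\omega_k\to\omega$ smoothly on compact subsets of $U$.
\end{lemma}

\begin{proof}
Write $\omega^N=e^{-\psi}\theta^N$ on $U$. By Theorem \ref{thm:ricU}, $\Ric(\theta)+i\ddb\psi\ge0$ on $U$. By Lemma \ref{lem:potential}, $\psi$ is bounded above. Hence $\psi$ extends to $P$, and the inequality holds there in the sense of currents. Since $e^{-\psi}$ is integrable, the openness theorem \cite{Beopen} gives $e^{-\psi}\in L^r(\theta^N)$ for some $r>1$.

Let $\psi_k$ be the convolution of $\psi$ with a smooth approximate identity on the unitary group of $H_{n,d}$. This group acts transitively on $P$ and preserves $\theta$. So $\psi_k$ is smooth, $\Ric(\theta)+i\ddb\psi_k\ge0$, and $\psi_k\to\psi$ smoothly on compact subsets of $U$. By Jensen's inequality $e^{-\psi_k}$ is bounded in $L^r$, and therefore it converges to $e^{-\psi}$ in $L^1$.

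After adding to $\psi_k$ constants that tend to zero, Yau's theorem gives K\"ahler forms $\omega_k=\theta+i\ddb\varphi_k$ with $\omega_k^N=e^{-\psi_k}\theta^N$ and $\max\varphi_k=\max\varphi$. Their Ricci forms are $\Ric(\theta)+i\ddb\psi_k\ge0$. By Ko\l odziej's stability theorem for densities bounded in $L^r$ \cite{Ko}, $\varphi_k\to\varphi$ uniformly.

Let $\Box_k=\tr_{\omega_k}i\ddb$. As $\Ric(\omega_k)\ge0$, the Chern--Lu inequality gives $\Box_k\log\tr_{\omega_k}\theta\ge-C\tr_{\omega_k}\theta$. Also $\Box_k\varphi_k=N-\tr_{\omega_k}\theta$. The maximum principle for $\log\tr_{\omega_k}\theta-(C+1)\varphi_k$ now yields $\omega_k\ge c\,\theta$. On compact subsets of $U$ the equation then bounds $\omega_k$ from above too. The Evans--Krylov and Schauder estimates give smooth convergence.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Section \ref{sec:curv}, it remains to prove the $\RCD(K,2N)$ condition. Its optimality follows from Theorem \ref{thm:ricU}, since an $\RCD(K',2N)$ condition forces $\Ric\ge K'$ on any open smooth part.

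\smallskip
\emph{Step 1: a limit space.} The manifolds $(P,\omega_k)$ have nonnegative Ricci curvature and the same volume. The unit balls around a fixed point of $U$ have volumes bounded below. By the linear volume growth of Calabi and Yau, the diameters are bounded. So a subsequence converges in the Gromov--Hausdorff sense to a compact space $(X,\sfd_X)$. By volume convergence \cite{CC} and the stability of the $\RCD$ condition, $(X,\sfd_X,\mathcal H^{2N})$ is an $\RCD(0,2N)$ space, and $\mathcal H^{2N}(X)=\vol_g(U)$.

Along a further subsequence the inclusions $U\to(P,\omega_k)$ converge to a map $U\to X$ with $\sfd_X\le\sfd_g$. Because $\omega_k\ge c\,\theta$, this map is injective, and small $\omega_k$--balls around a point of $U$ stay in a fixed compact subset of $U$. Hence the map is a local isometry onto an open subset of $X$, which we identify with $U$. This subset has full measure, and so it is dense.

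\smallskip
\emph{Step 2: the limit is $(P,\Win)$.} Fix $p\in U$ and let $F=\sfd_g(p,\cdot)$, which is bounded by Theorem \ref{thm:known}. The functions $\eta_jF$ are Lipschitz on $X$, converge to $F$ in $L^2$, and satisfy $|\nabla(\eta_jF)|\le1+C|\nabla\eta_j|$. By Lemma \ref{lem:cutoff}, $F\in W^{1,2}(X)$ and $|\nabla F|\le1$.

On an $\RCD$ space such a function has a $1$--Lipschitz representative \cite{AGS}. As $F$ is continuous on $U$, we get $\sfd_g\le\sfd_X$ on $U$. So $X$ is the completion of $(U,\sfd_g)$, which is $(P,\Win)$ by Theorem \ref{thm:known}.

\smallskip
\emph{Step 3: the constant.} Let $\Delta_X$ be the Laplacian of $X$. By \cite{EKS,CM} it is enough to prove the Bochner inequality
\begin{equation}\label{eq:BE}
\frac12\int|\nabla F|^2\Delta_X\phi\ \ge\int\phi\Big(\langle\nabla F,\nabla\Delta_XF\rangle+K|\nabla F|^2+\frac{(\Delta_XF)^2}{2N}\Big).
\end{equation}
Here $F$ and $\phi$ are in the domain of $\Delta_X$, with $\Delta_XF\in W^{1,2}$, $\phi\ge0$, and $\phi,\Delta_X\phi\in L^\infty$.

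The spectrum of $X$ is discrete, so by approximation we may assume that $F$ is a finite sum of eigenfunctions. Then $F$ is smooth on $U$. Since $X$ is an $\RCD(0,2N)$ space, $F$ is Lipschitz and $|\nabla F|^2\in W^{1,2}(X)$ \cite{Sa}. On $U$ the pointwise Bochner inequality holds with the constant $K$, by Theorem \ref{thm:ricU}. Testing it against $\eta_j\phi$ shows that
\[
-\frac12\int\big\langle\nabla|\nabla F|^2,\nabla(\eta_j\phi)\big\rangle
\]
is at least the right--hand side of \eqref{eq:BE} with $\eta_j\phi$ in place of $\phi$. By Lemma \ref{lem:cutoff}, $\eta_j\phi\to\phi$ boundedly and in $W^{1,2}$, and \eqref{eq:BE} follows. \qed

\begin{proof}[Proof of Corollary \ref{cor:main}]
In an $\RCD(K,2N)$ space almost every pair of points is joined by a unique geodesic $\gamma$ \cite{GRS}. If $\gamma$ starts in $U$ and meets $\Delta_{n,d}$, then $\int_\gamma|\nabla\eta_j|\ge1$ for all large $j$. By the segment inequality on the limit space $X$ \cite{CC}, the mean of $\int_\gamma|\nabla\eta_j|$ over all pairs is at most $C\int|\nabla\eta_j|\,\dd\mathfrak m$, which tends to $0$. Fatou's lemma gives (1).

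Statement (2) is the Gaussian concentration that follows from the logarithmic Sobolev inequality with constant $K$.
\end{proof}

\section{Localization on the projective space}\label{sec:loc}

\subsection{The localization lemma}
Let $\Sigma$ be a positive semidefinite Hermitian matrix of size $n+1$ and trace one. Let $\nu_\Sigma$ be the law of $[\Sigma^{1/2}G]\in\CP^n$, where $G$ is a standard complex Gaussian vector. This is the normalized Fubini--Study volume of the subspace $\mathrm P(\mathrm{Im}\,\Sigma)$, for a suitable Hermitian product on $\mathrm{Im}\,\Sigma$, and every such volume arises in this way.

The matrices $\Sigma$ form a compact set, $\nu_\Sigma$ depends weakly continuously on $\Sigma$, and $\nu$ belongs to the family. In rank one $\nu_\Sigma$ is a Dirac mass. In rank two it is a round measure on a line.

\begin{lemma}[Projective localization]\label{lem:loc}
Let $\phi_1,\phi_2$ be bounded lower semicontinuous functions on $\CP^n$ with $\int\phi_i\,\dd\nu>0$ for $i=1,2$. Then there is $\Sigma$ of rank at most two with $\int\phi_i\,\dd\nu_\Sigma>0$ for $i=1,2$.
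\end{lemma}

\begin{proof}
Approximating from below, we may assume that the $\phi_i$ are continuous. Put $a_i(\Sigma)=\int\phi_i\,\dd\nu_\Sigma$ and $c_i=\int\phi_i\,\dd\nu$. Let $(\psi_k)_{k\ge1}$ be dense in the unit ball of $\mathcal C^0(\CP^n,\R)$, and put $b_k(\Sigma)=\int\psi_k\,\dd\nu_\Sigma$. For $\Lambda>0$, let $\Sigma$ be a maximum point of
\[
\Theta:=a_2-\Lambda(a_1-c_1)^2+\frac{c_2}{2}\sum_{k\geq 1}2^{-k}b_k^2 .
\]
Comparing with $\nu$ gives $\Theta(\Sigma)\ge c_2$. Hence $a_2(\Sigma)\ge c_2/2$ and $\Lambda(a_1(\Sigma)-c_1)^2\le\max|\phi_2|$. So $a_1(\Sigma)>0$ if $\Lambda$ is large. It remains to exclude that $\Sigma$ has rank $r\ge3$.

Suppose it does. Identify $\mathrm{Im}\,\Sigma$ with $\C^r$ in such a way that $\nu_\Sigma$ is the standard measure. For a Hermitian $r\times r$ matrix $Y$, let $f_Y(z)=\langle Yz,z\rangle$ on unit vectors. For small $Y$ the measure with density
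\[
J_Y:=\det(I+Y)\,(1+f_Y)^{-r}
\]
with respect to $\nu_\Sigma$ belongs to our family; it corresponds to the Hermitian product $I+Y$. Thus $a_i$, $b_k$ and $\Theta$ become smooth functions of $Y$, and $\Theta$ has a local maximum at $Y=0$. Denote by $\partial_Y$ and $\partial_Y^2$ the directional derivatives at $0$. For traceless $Y$,
\begin{equation}\label{eq:dJ}
\partial_YJ=-rf_Y,\qquad\partial_Y^2J=r(r+1)f_Y^2-\tr Y^2 .
\end{equation}

There is a Hermitian matrix $M$ such that $\partial_Ya_1=\tr(MY)$ for all traceless $Y$. After a unitary change of basis, $M$ is diagonal. Since $r\ge3$, there is a nonzero real matrix $X=\mathrm{diag}(x_1,\dots,x_r)$ with $\tr X=\tr(MX)=0$. Let $\mathcal Y$ be the finite family consisting of $X$ and of the matrices
\[
\frac{x_j-x_l}2\,(E_{jl}+E_{lj}),\qquad i\,\frac{x_j-x_l}2\,(E_{jl}-E_{lj}),\qquad j<l,
\]
where the $E_{jl}$ are the elementary matrices. Then $\partial_Ya_1=0$ for all $Y\in\mathcal Y$. Moreover, on unit vectors,
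\[
\sum_{Y\in\mathcal Y}f_Y^2=\Big(\sum_jx_j|z_j|^2\Big)^2+\sum_{j<l}(x_j-x_l)^2|z_j|^2|z_l|^2=\sum_jx_j^2|z_j|^2=f_{X^2}.
\]
Let $S$ be the traceless part of $X^2$, and define
\[
\mathcal L:=\sum_{Y\in\mathcal Y}\partial_Y^2+(r+1)\,\partial_S .
\]
By \eqref{eq:dJ}, the function $\mathcal LJ$ does not depend on $z$. Its integral against $\nu_\Sigma$ is zero, so it vanishes. Therefore $\mathcal La_i=\mathcal Lb_k=0$. Since $\partial_Ya_1=0$ for $Y\in\mathcal Y$, also $\mathcal L\big((a_1-c_1)^2\big)=0$. We conclude that
\[
\mathcal L\Theta=c_2\sum_k2^{-k}\sum_{Y\in\mathcal Y}(\partial_Yb_k)^2 .
\]
This is positive, because $\partial_Xb_k=-r\int f_X\psi_k\,\dd\nu_\Sigma$ is nonzero for some $k$. But $\mathcal L\Theta\le0$ at a local maximum, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ratio}}
The function $f=p_0/p_1$ is not constant. So $f_*\nu$ is absolutely continuous and has full support. In particular $A$ is absolutely continuous and $0<A<1$.

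Suppose first that $n=1$, so that $f$ has degree $d'\le d$ and the sphere has area $\pi$. For all but finitely many $s$, the curve $\Gamma_s=\{|f|=e^s\}$ is regular. The coarea formula and the argument principle give
\[
\pi A'(s)=\int_{\Gamma_s}\frac1{|\nabla\log|f||},\qquad\int_{\Gamma_s}|\nabla\log|f||=2\pi d'.
\]
By the Cauchy--Schwarz inequality and the isoperimetric inequality on the sphere,
\[
2\pi^2d\,A'\ge\mathrm{length}(\Gamma_s)^2\ge4\pi^2A(1-A).
\]
This says that $(\logit A)'\ge2/d$, and the case $n=1$ follows.

For general $n$, suppose that the claim fails at $s<s'$. Then there are $0<a<A(s)$ and $A(s')<b<1$ with $\logit b-\logit a<2(s'-s)/d$. Apply Lemma \ref{lem:loc} to
\[
\phi_1=\mathbf 1_{\{|p_0|<e^s|p_1|\}}-a,\qquad\phi_2=\mathbf 1_{\{|p_0|>e^{s'}|p_1|\}}-(1-b).
\]
The resulting measure $\nu_\Sigma$ charges both of these disjoint open sets. So it is a round measure on a line on which $f$ is not constant. Its distribution function satisfies $A_\Sigma(s)>a$ and $A_\Sigma(s')<b$. This contradicts the case $n=1$.

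Finally, $|z_0/z_1|^2$ is a ratio of two independent exponential variables. So $\logit A(s)=2s/d$ for $p_0=z_0^d$ and $p_1=z_1^d$. \qed

\section{The diameter}\label{sec:diam}

The equality case of Theorem \ref{thm:diam} rests on the following elementary fact.

\begin{lemma}\label{lem:sublevel}
If $p\in P$ is not the $d$--th power of a linear form, then $\nu(|p|<\varepsilon)=o(\varepsilon^{2/d})$ as $\varepsilon\to0$.
\end{lemma}

\begin{proof}
Use coordinates adapted to $p$. For small $\varepsilon$, the inequality $|p|<\varepsilon$ forces $w$ to be bounded, and so it implies $\prod_j|w-w_j(x)|<C\varepsilon$. For fixed $x$, the set of such $w$ has area at most $d\pi(C\varepsilon)^{2/d}$. Its area is $o(\varepsilon^{2/d})$ unless all the $w_j(x)$ coincide.

If the roots coincided for a set of $x$ of positive measure, then $p$ would equal $(w-\frac1d\sum_jw_j(x))^d$ identically. Since $\sum_jw_j(x)$ is linear in $x$, this is excluded. The claim follows from \eqref{eq:product} and dominated convergence.
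\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diam}]
\emph{Step 1: the upper bound.} Let $p_0,p_1\in U$ be distinct, and let $A$ be as in Theorem \ref{thm:ratio}. For all but finitely many angles $\vartheta$, the ray
\[
s\longmapsto p_0-e^{s+i\vartheta}p_1,\qquad s\in\R,
\]
joins $p_0$ to $p_1$ inside $U$. By Lemma \ref{lem:pencil}, the mean over $\vartheta$ of its squared speed at time $s$ is $A'(s)/(2nd)$. Averaging the lengths of the rays and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq:length}
\Win(p_0,p_1)\le\frac1{2\sqrt n}\int_\R\sqrt{\tfrac2d\,A'(s)}\,\dd s .
\end{equation}
By Theorem \ref{thm:ratio}, $A'\ge\frac2dA(1-A)$ almost everywhere. So the integrand is at most $A'/\sqrt{A(1-A)}$, and
\[
\Win(p_0,p_1)\le\frac1{2\sqrt n}\int_0^1\frac{\dd a}{\sqrt{a(1-a)}}=\frac\pi{2\sqrt n}.
\]
By continuity the bound holds on all of $P$.

\smallskip
\emph{Step 2: orthogonal hyperplanes.} On $\CP^1$ the measures of $z_0^d$ and $z_1^d$ are antipodal Dirac masses, at distance $\pi/2$. By Lemma \ref{lem:cones}, $\Win(z_0^d,z_1^d)=\pi/(2\sqrt n)$ in $P_{n,d}$. By unitary invariance the same holds for any two orthogonal linear forms.

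\smallskip
\emph{Step 3: rigidity.} Fix $s_1<s_2$. In \eqref{eq:length}, estimate the integral over $[s_1,s_2]$ by the Cauchy--Schwarz inequality, and the rest as before. This gives
\begin{equation}\label{eq:deficit}
\pi-2\sqrt n\,\Win(p_0,p_1)\ge\int_{A(s_1)}^{A(s_2)}\frac{\dd a}{\sqrt{a(1-a)}}-\sqrt{\tfrac2d(s_2-s_1)\big(A(s_2)-A(s_1)\big)}.
\end{equation}
Both sides are continuous in the pair $(p_0,p_1)$, so \eqref{eq:deficit} holds for all distinct $p_0,p_1\in P$.

Suppose that the left--hand side vanishes. Divide by $s_2-s_1$ and let $s_2\to s_1$. We obtain $A'\le\frac2dA(1-A)$ almost everywhere. Hence $A(s)\ge c\,e^{2s/d}$ for $s\le0$. Since $A(s)\le\nu(|p_0|<Ce^s)$, Lemma \ref{lem:sublevel} shows that $p_0=\ell_0^d$. By symmetry $p_1=\ell_1^d$.

Finally $\mu(\ell^d)=\mu(\ell)$ for every linear form $\ell$. So the case $d=1$ gives $\Win(\ell_0^d,\ell_1^d)\le\sfd_{\FS}(\ell_0,\ell_1)/\sqrt n$, which forces $\ell_0\perp\ell_1$.
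\end{proof}

\section{Sectional curvature near a union of lines}\label{sec:alex}

For $n=1$ or $d=1$ the space is nonnegatively curved, by Section \ref{sec:warmup}. Let $n,d\ge2$. A lower Alexandrov bound is a condition on quadruples of points, so by Lemma \ref{lem:cones} it would pass from $P_{n,d}$ to $P_{2,d}$. Theorem \ref{thm:alex} therefore follows from the next result.

\begin{theorem}\label{thm:unbounded}
For $d\ge2$, the sectional curvature of $(U_{2,d},g)$ is not bounded below.
\end{theorem}

\subsection{The potential near a union of lines}
Let $p_*=\ell_1\cdots\ell_d$ be a union of distinct lines, no three of them concurrent, with
\[
\ell_1=z_0+z_1,\qquad\ell_2=z_1 .
\]
For $s=(m_1,\dots,m_d)$, with each $m_i$ a linear form orthogonal to $\ell_i$, put $\ell_i(s)=\ell_i+m_i$. We regard $s$ as a point of $\C^{2d}$. For each node $c=\{i,j\}$ choose a quadratic form $Q_c$ that does not vanish there. For the node $a:=\{1,2\}$ we take $Q_a=z_2^2$. Define
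\[
p(\tau,s):=\prod_i\ell_i(s)\cdot\Big(1+\sum_{c=\{i,j\}}\tau_c\,\frac{Q_c}{\ell_i(s)\ell_j(s)}\Big).
\]
Evaluating at the nodes shows that this map to $P_{2,d}$ is an immersion at the origin. Since $\binom d2+2d=N$, it is a chart.

Dehomogenize near the node $c$. By the holomorphic Morse lemma with parameters, there are local coordinates $(x,y)$, depending holomorphically on $p$, in which $p=xy+t_c$. The critical value satisfies $t_c=\lambda_c(s)\tau_c+O(|\tau|^2)$, with $\lambda_c$ holomorphic and nonzero. So $(t,s)$ is also a chart. Along $\{t=0\}=\{\tau=0\}$ we have $\partial_{t_c}=\lambda_c^{-1}\partial_{\tau_c}$. A point of this chart lies in $U_{2,d}$ when all the $t_c$ are nonzero.

\begin{lemma}\label{lem:expansion}
Near $p_*$ there are real functions $\beta$ and $\alpha_c>0$ of class $\mathcal C^5$ such that
\[
\Phi=\beta-\sum_c\alpha_c\,|t_c|^2\log|t_c|^2 .
\]
\end{lemma}

\begin{proof}
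Split the integral defining $\Phi$ by a partition of unity. Away from the nodes the contribution is smooth in $p$, because near the curve $p$ itself can be used as a coordinate. Up to a smooth term, the node $c$ contributes $I(t_c,p)$, where
\[
I(t,p)=\int_{\C^2}\log|xy+t|^2\,\chi(x,y,p)\,\dd x\,\dd y .
\]
Here $\chi$ is smooth, compactly supported in $(x,y)$, and positive at the origin.

Thus $I$ is the convolution of $\log|t|^2$ with the density $m$ of the image of $\chi$ under $-xy$. The Fourier transform of $m$ is $\int e^{2i\,\mathrm{Re}(\bar\xi xy)}\chi\,\dd x\,\dd y$. By stationary phase for a quadratic phase \cite[Section 7.7]{Ho}, as $\xi\to\infty$ it has an asymptotic expansion
\[
\sum_{j,l\ge0}c_{jl}(p)\,\xi^{-1-j}\,\bar\xi^{-1-l}.
\]
The coefficients are smooth, and the expansion can be differentiated in $p$.

Convolution with $\log|t|^2$ multiplies the Fourier transform by a constant times $|\xi|^{-2}$. Away from the origin, $\xi^{-2-j}\bar\xi^{-2-l}$ is a nonzero multiple of the Fourier transform of $t^{1+l}\bar t^{1+j}\log|t|^2$. Subtracting from $I$ sufficiently many such terms leaves a function of class $\mathcal C^5$ in $(t,p)$. Finally, $\partial_t\partial_{\bar t}I=\pi m$, and $m$ is asymptotic to a positive multiple of $\log(1/|t|^2)$ as $t\to0$. Hence $\alpha_c>0$ near $p_*$.
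\end{proof}

Let $\sigma$ be the coordinate of $s$ along which $\ell_1(s)=z_0+z_1-\sigma z_2$, the other lines being fixed. Subscripts $a,c$ denote derivatives in $t_a,t_c$.

\begin{lemma}\label{lem:third}
At $p_*$, the complex Hessian of $\beta$ in the variables $s$ is positive definite, all third derivatives of $\beta$ in the variables $s$ vanish, and $\beta_{a\bar\sigma\bar\sigma}\ne0$.
\end{lemma}

\begin{proof}
On $\{t=0\}$ we have $\beta=\Phi=\sum_i\log(\|\ell_i\|^2+\|m_i\|^2)+\mathrm{const}$. This gives the first two claims.

By the local form $xy+t_c$, the function $|p|^{-3/2}$ is integrable uniformly for $p$ near $p_*$. So we may differentiate $\Phi$ once under the integral sign. Along the $\sigma$--axis this gives
\[
\lambda_a\,\beta_a=\partial_{\tau_a}\Phi=\E\Big[\frac{z_2^2}{(z_0+z_1-\sigma z_2)\,z_1}\Big],
\]
where $z$ is a standard complex Gaussian vector.

Integrate first in $z_0$. We have $\E[(z_0-\zeta)^{-1}]=-(1-e^{-|\zeta|^2})/\zeta$. This is a smooth function of $\zeta$ with bounded derivatives, and its second derivative in $\bar\zeta$ is $\zeta e^{-|\zeta|^2}$. We take $\zeta=\sigma z_2-z_1$. Since $\lambda_a$ is holomorphic, at $\sigma=0$ we get
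\[
\lambda_a\,\beta_{a\bar\sigma\bar\sigma}=-\E\big[|z_2|^4\big]\,\E\big[e^{-|z_1|^2}\big]=-1. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:unbounded}}
Rescale $\h$ so that its potential is $\Phi$. Consider the point where $s=0$ and $t_c=r$ for all $c$. Let $r\to0$, and put $L=\log(1/r^2)$. In what follows $\alpha_c$ and the derivatives of $\beta$ are evaluated at $p_*$.

By Lemma \ref{lem:expansion}, in block form with respect to $(t,s)$,
\[
(\Phi_{i\bar j})=L\begin{pmatrix}\mathrm{diag}(\alpha_c)&0\\0&0\end{pmatrix}+G+O(rL),
\]
where $G$ is a constant matrix. By Lemma \ref{lem:third} the $s$--block of $G$ is positive definite. Hence the inverse matrix $(\h^{\bar ji})$ is bounded, and its $t$--block is $\mathrm{diag}\big(1/(\alpha_cL)\big)+O(L^{-2})$.

The function $|t|^2\log|t|^2$ has $\partial_t^2=\bar t/t$ and $\partial_t^2\partial_{\bar t}=1/t$. Its derivatives of order at most one in each of $t$ and $\bar t$ are $O(L)$. It follows that
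\begin{gather*}
\Phi_{aa\bar a}=-\frac{\alpha_a}{r}+O(L),\qquad\Phi_{aa\bar j}=O(L)\quad(j\ne a),\qquad\Phi_{a\sigma\bar j}=O(L),\\
\Phi_{j\bar\sigma\bar\sigma}=\beta_{j\bar\sigma\bar\sigma}+O(rL),\qquad\Phi_{a\bar a\sigma\bar\sigma}=O(L),\qquad\Phi_{a\bar\sigma a\bar\sigma}=O(L).
\end{gather*}
Insert these estimates in \eqref{eq:R}. By Lemma \ref{lem:third}, $\beta_{j\bar\sigma\bar\sigma}=0$ whenever $j$ is one of the variables $s$. We obtain
\[
R_{a\bar a\sigma\bar\sigma}=O(L^2),\qquad R_{a\bar\sigma a\bar\sigma}=-\frac{\beta_{a\bar\sigma\bar\sigma}+O(1/L)}{rL}.
\]

On a K\"ahler manifold, the sectional curvature of the real plane spanned by $u$ and $v$ is
\[
\frac{R(u,\bar u,v,\bar v)-\mathrm{Re}\,R(u,\bar v,u,\bar v)}{|u|^2|v|^2-g(u,v)^2}.
\]
Take $u=\partial_{t_a}$ and $v=e^{i\vartheta}\partial_\sigma$, with $\vartheta$ chosen so that $R(u,\bar v,u,\bar v)\ge0$. The denominator is $O(L)$. Since $\beta_{a\bar\sigma\bar\sigma}\ne0$, the numerator is at most $-c/(rL)$ for small $r$. So the sectional curvature is at most $-c/(rL^2)$, which tends to $-\infty$. \qed

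\begin{thebibliography}{99}

\bibitem{AGS} L.~Ambrosio, N.~Gigli, G.~Savar\'e, \emph{Metric measure spaces with Riemannian Ricci curvature bounded from below}, Duke Math. J. 163 (2014).

\bibitem{ACL} P.~Antonini, F.~Cavalletti, A.~Lerario, \emph{Optimal transport between algebraic hypersurfaces}, arXiv:2212.10274.

\bibitem{AS} R.~Axelsson, G.~Schumacher, \emph{The Weil--Petersson current on Douady spaces}, arXiv:1812.07623.

\bibitem{Be} B.~Berndtsson, \emph{Strict and non strict positivity of direct image bundles}, Math. Z. 269 (2011); arXiv:1002.4797.

\bibitem{Beopen} B.~Berndtsson, \emph{The openness conjecture for plurisubharmonic functions}, arXiv:1305.5781.

\bibitem{BL} B.~Berndtsson, L.~Lempert, \emph{A proof of the Ohsawa--Takegoshi theorem with sharp estimates}, J. Math. Soc. Japan 68 (2016).

\bibitem{BS} I.~Biswas, G.~Schumacher, \emph{Generalized Petersson--Weil metric on the Douady space of embedded manifolds}, in: Complex analysis and algebraic geometry, de Gruyter, 2000.

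\bibitem{CCL} F.~Cavalletti, L.~Cecchi, A.~Lerario, \emph{Wasserstein geometry of analytic cycle spaces}, arXiv:2611.17496.

\bibitem{CM} F.~Cavalletti, E.~Milman, \emph{The globalization theorem for the curvature--dimension condition}, Invent. Math. 226 (2021).

\bibitem{CC} J.~Cheeger, T.~H.~Colding, \emph{On the structure of spaces with Ricci curvature bounded below}, I and III, J. Differential Geom. 46 (1997) and 54 (2000).

\bibitem{EKS} M.~Erbar, K.~Kuwada, K.-T.~Sturm, \emph{On the equivalence of the entropic curvature--dimension condition and Bochner's inequality on metric measure spaces}, Invent. Math. 201 (2015).

\bibitem{FG} M.~Fradelizi, O.~Gu\'edon, \emph{The extreme points of subsets of $s$--concave probabilities and a geometric localization theorem}, Discrete Comput. Geom. 31 (2004).

\bibitem{GRS} N.~Gigli, T.~Rajala, K.-T.~Sturm, \emph{Optimal maps and exponentiation on finite--dimensional spaces with Ricci curvature bounded from below}, J. Geom. Anal. 26 (2016).

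\bibitem{GSS} B.~Guo, J.~Song, J.~Sturm, \emph{Ricci entropy, RCD structures and K\"ahler spaces}, arXiv:2609.28986; \emph{Geometric stability for complex Monge--Amp\`ere equations}, arXiv:2609.28978.

\bibitem{Honda} S.~Honda, \emph{Bakry--\'Emery conditions on almost smooth metric measure spaces}, Anal. Geom. Metr. Spaces 6 (2018).

\bibitem{Ho} L.~H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, 1983.

\bibitem{Kl} B.~Klartag, \emph{Eldan's stochastic localization and tubular neighborhoods of complex--analytic sets}, arXiv:1702.02315.

\bibitem{Ko} S.~Ko\l odziej, \emph{The Monge--Amp\`ere equation on compact K\"ahler manifolds}, Indiana Univ. Math. J. 52 (2003).

\bibitem{Ku} A.~Kulikov, \emph{Functionals with extrema at reproducing kernels}, Geom. Funct. Anal. 32 (2022).

\bibitem{LS} L.~Lov\'asz, M.~Simonovits, \emph{Random walks in a convex body and an improved volume algorithm}, Random Structures Algorithms 4 (1993).

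\bibitem{NSV} F.~Nazarov, M.~Sodin, A.~Volberg, \emph{The geometric Kannan--Lov\'asz--Simonovits lemma, dimension--free estimates for volumes of sublevel sets of polynomials, and distribution of zeroes of random analytic functions}, arXiv:math/0108212.

\bibitem{PS} D.~H.~Phong, J.~Sturm, \emph{Stability, energy functionals, and K\"ahler--Einstein metrics}, Comm. Anal. Geom. 11 (2003).

\bibitem{Sa} G.~Savar\'e, \emph{Self--improvement of the Bakry--\'Emery condition and Wasserstein contraction of the heat flow in $\RCD(K,\infty)$ metric measure spaces}, Discrete Contin. Dyn. Syst. 34 (2014).

\bibitem{Sturm} K.-T.~Sturm, \emph{On the geometry of metric measure spaces I}, Acta Math. 196 (2006).

\bibitem{Sz} G.~Sz\'ekelyhidi, \emph{Singular K\"ahler--Einstein metrics and RCD spaces}, arXiv:2408.10747.

\bibitem{Yang} J.~Yang, \emph{Wasserstein metric normalization of projective cycle spaces}, arXiv:2609.15965.

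\end{thebibliography}

\end{document}
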